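# Uniform finite approximation of group actions on the Urysohn space and sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pestov and Uspenskij proved that every isometric action of a residually finite group on the Urysohn space is a pointwise limit of actions with finite range. We compute the *uniform* distance from an arbitrary action on the Urysohn space or sphere to the actions of any given finite quotient. On the sphere, uniform finite approximation follows for the generic action of every countable residually finite group, and for every action of a residually finite abelian group. The Pestov–Uspenskij theorem follows with an optimal error bound. We also classify all actions of all groups on the sphere up to approximate uniform conjugacy.

## 1. Introduction

Let $\mathbb U=\mathbb U_\infty$ be the Urysohn space and $\mathbb U_1$ the Urysohn sphere, its analogue of diameter 1. All actions are by isometries.

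### Previous results

Pestov and Uspenskij [PU] proved that if $\Gamma$ is residually finite, then actions with finite range are dense, for pointwise convergence, among the actions of $\Gamma$ on $\mathbb U$. The case of free groups is due to Pestov [P]. The strongest related results I know are the following.

- Rosendal [R2], extending a theorem of Solecki, showed that all actions of $\Gamma$ on metric spaces have *exact* finite models on finite sets if and only if $\Gamma$ has the Ribes–Zalesskii property. For finitely generated groups with this property he obtained a generic action on the rational Urysohn space [R3]. He also proved a Rokhlin lemma for isometries of $\mathbb U$ in the pointwise topology [R1].
- Ben Yaacov, Berenstein and Melleray [BBM] showed that a finitely generated *free* group has an action on $\mathbb U_1$ whose conjugacy class has comeagre uniform closure.
- For countably infinite groups, the conjugacy classes themselves are meagre (Melleray [M2], Doucha–Malicki [DM]).

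The finite approximation theorems above control finitely many points. Here we control all points at once.

### Notation

The uniform distance $\partial(g,h)=\sup_x d(gx,hx)\in[0,\infty]$ between isometries is bi-invariant. For a finite set $S\subset\Gamma$ and actions $\pi,\sigma$ on the same space, put
$$\partial_S(\pi,\sigma)=\max_{s\in S}\partial(\pi(s),\sigma(s)).$$
Throughout, $N$ denotes a normal subgroup of finite index, and
$$\Delta_S(\pi,N)=\inf\{\partial_S(\pi,\sigma):N\subset\ker\sigma\}.$$
Call $\pi$ **uniformly approximable** if $\inf_N\Delta_S(\pi,N)=0$ for every finite $S$.

Let $|g|$ be the word length with respect to $S\cup S^{-1}$, with $|g|=\infty$ outside $\langle S\rangle$. Put
$$\operatorname{sys}_S(N)=\inf_{1\ne n\in N}|n|,\qquad \|\varphi\|_S=\sup_{1\neq g\in\langle S\rangle}\frac{|\varphi(g)|}{|g|}\quad(\varphi:\Gamma\to\mathbb R).$$
Empty suprema are $0$ and empty infima are $\infty$. Let $H_S$ be the Hausdorff distance associated with $\|\cdot\|_S$.

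When working with $\mathbb U_D$, where $D\in\{1,\infty\}$, a **seminorm** is a symmetric subadditive function $\rho:\Gamma\to[0,\infty)$ with $\rho(1)=0$ and $\rho\le D$. Its conjugates are $\rho^q(g)=\rho(q^{-1}gq)$. A seminorm, or a set of seminorms, is **invariant** if conjugation preserves it. For an action $\pi$, put
$$\rho_x(g)=d(x,\pi(g)x),\qquad \Sigma(\pi)=\{\rho_x:x\in\mathbb U_D\},\qquad \ell_\pi(g)=\sup_x\rho_x(g)=\partial(\pi(g),1).$$
The set $\Sigma(\pi)$ is invariant, because $\rho_{\pi(q)x}=\rho_x^q$.

An action on $\mathbb U_1$ is **full** if $\ell_\pi(g)=1$ for all $g\ne1$. It has **almost fixed points** if $\inf_x\max_{s\in S}\rho_x(s)=0$ for every finite $S$.

A group is **simultaneously conjugacy separable** if any two finite tuples that are simultaneously conjugate in every finite quotient are simultaneously conjugate in the group. Free groups and their finite direct products are examples (§6). This includes $F_\infty\times F_\infty$, the group that motivates [PU].

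### New results

**Theorem A.** *Let $\Gamma$ be residually finite. An action $\pi$ of $\Gamma$ on $\mathbb U_1$ is uniformly approximable in each of the following cases.*

1. *$\Gamma$ is abelian.*
2. *$\pi$ is full and has almost fixed points. In this case $\Delta_S(\pi,N)=1/\operatorname{sys}_S(N)$ for all $S$ and $N$.*
3. *$\pi$ is full and $\Gamma$ is simultaneously conjugacy separable.*

*For any countable group, the actions in (2) form a dense $G_\delta$ set in the pointwise topology. A countable group is residually finite if and only if its generic action on $\mathbb U_1$ is uniformly approximable.*

Section 8 shows that fullness cannot be dropped from (2) or (3), and that fullness alone does not suffice. Theorem A rests on an exact formula valid for every action.

**Theorem B.** *For every action $\pi$ of any group $\Gamma$ on $\mathbb U$ or $\mathbb U_1$,*
$$\Delta_S(\pi,N)=\inf_P H_S(\Sigma(\pi),P),\tag{B0}$$
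*where $P$ ranges over the nonempty invariant sets of seminorms vanishing on $N$. If $\Gamma/N$ is abelian, then*
$$\Delta_S(\pi,N)=\sup_{1\ne n\in N\cap\langle S\rangle}\ell_\pi(n)/|n|.\tag{B1}$$
*If $\pi$ acts on $\mathbb U_1$ with almost fixed points, then*
$$\Delta_S(\pi,N)=\inf_{\ell'}\|\ell_\pi-\ell'\|_S,\tag{B2}$$
*where $\ell'$ ranges over the invariant seminorms vanishing on $N$.*

The same method gives an analogue of the Weyl–von Neumann–Voiculescu theorem, with $\Sigma(\pi)$ in the role of the spectrum.

**Theorem C.** *Let $\pi,\sigma$ be actions of any group on $\mathbb U_D$. If $D=\infty$, assume that one of them has bounded orbits. Then*
$$\inf_{T\in\operatorname{Iso}(\mathbb U_D)}\partial_S(T\pi T^{-1},\sigma)=H_S(\Sigma(\pi),\Sigma(\sigma)).$$

**Corollary D.**

1. *Let $\pi$ be any action on $\mathbb U$, let $A\subset\mathbb U$ be finite, and let $\varepsilon>\operatorname{diam}(A\cup\pi(S)A)/\operatorname{sys}_S(N)$. There is an action $\sigma$, trivial on $N$, with $d(\sigma(s)a,\pi(s)a)<\varepsilon$ for $s\in S$ and $a\in A$. The bound is optimal.*
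2. *For every isometry $g$ of $\mathbb U$ or $\mathbb U_1$ and every $n\geq 1$,*
$$\inf\{\partial(g,h):h^n=1\}=\partial(g^n,1)/n.$$
*In particular, periodic isometries are uniformly dense in $\operatorname{Iso}(\mathbb U_1)$.*
3. *Suppose $g_1,\dots,g_k\in\operatorname{Iso}(\mathbb U_1)$ satisfy $\partial(g_ig_j,g_jg_i)\le\delta$ for all $i,j$, where $\delta>0$. Then there are $h_1,\dots,h_k$ generating a finite abelian group with $\partial(g_i,h_i)<\sqrt\delta$.*
4. *Every countable group has an action on $\mathbb U_1$ whose conjugacy class has comeagre uniform closure (that is, closure for the pseudometrics $\partial_S$).*
5. *Let $\pi$ be a full action of $\Gamma$ on $\mathbb U_1$ with almost fixed points. Then $\Gamma$ is weakly sofic if and only if, for every finite $S$ and $\varepsilon>0$, the set $\pi(S)$ lies in the uniform $\varepsilon$-neighbourhood of a finite subgroup of $\operatorname{Iso}(\mathbb U_1)$.*

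Part (1) contains the theorem of [PU], with a finite quotient that does not depend on the number of points of $A$. Part (2) is a uniform Rokhlin lemma. Part (4) extends the result of [BBM] from free groups to all countable groups.

The main new tool is Lemma 3.1, which shows that *every* action inherits a strong extension property from the space. Its iterative proof is in the spirit of Melleray's work on fixed points [M1]. The shortest-path formulas with a small added penalty adapt a device from [P, PU].

## 2. Preliminaries

Fix $D\in\{1,\infty\}$. A **$\Gamma$-space** is a nonempty metric space with distances at most $D$ and an action of $\Gamma$. We often omit the name of the action, and write $\rho_y(g)=d(y,gy)$ in any $\Gamma$-space.

A **triangle** is a triple of nonnegative reals, each at most the sum of the other two. A real function $f$ on $Y$ with $0\le f\le D$ is **Katětov** if $(f(a),f(b),d(a,b))$ is a triangle for all $a,b$. Katětov functions form a convex set. A point $x$ **realizes** $f$ on $A$ if $d(x,a)=f(a)$ for all $a\in A$.

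We use two standard facts; see [M1, U1, U2].

**(E)** The space $\mathbb U_D$ is complete and separable. Let $a_1,\dots,a_n\in\mathbb U_D$, with repetitions allowed, and let $t_i\le D$ be reals such that every $(t_i,t_j,d(a_i,a_j))$ is a triangle. Then some $x$ satisfies $d(x,a_i)=t_i$ for all $i$. Moreover, isometries between finite subsets extend to isometries of $\mathbb U_D$.

**(U)** (Katětov, Uspenskij.) Every separable metric space $Y$ with distances at most $D$ embeds in $\mathbb U_D$ so that its isometries extend through a homomorphism $\operatorname{Iso}(Y)\to\operatorname{Iso}(\mathbb U_D)$.

For a Katětov function $f$ on a $\Gamma$-space, define
$$L_f(g)=\sup_z|f(gz)-f(z)|,\qquad U_f(g)=\min\Big(D,\ \inf_z\big(f(gz)+f(z)\big)\Big).$$
We have $L_f\le U_f$, since $f(gz)\le f(gw)+d(z,w)\le f(gw)+f(w)+f(z)$. Directly from the definitions, $L_f$ is a seminorm, $U_f$ is symmetric, and
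$$U_f(gh)\le U_f(g)+L_f(h),\qquad U_f(gh)\le L_f(g)+U_f(h).\tag{1}$$
Since $d(x,z)=d(gx,gz)$, we also have
$$|d(x,gz)-d(x,z)|\le\rho_x(g)\le d(x,gz)+d(x,z).\tag{2}$$
In particular, $L_f=U_f=\rho_x$ when $f=d(x,\cdot)$.

For a seminorm $\rho$, define the pointwise median
$$m_f(\rho)=\min(U_f,\max(L_f,\rho))=\max(L_f,\min(U_f,\rho)).$$

**Lemma 2.1.** *Let $f$ be Katětov on a $\Gamma$-space $Y$, and let $\rho$ be a seminorm. Then $m_f(\rho)$ is a seminorm, and there is a $\Gamma$-space $Y\cup\Gamma y$ extending $Y$ in which $y$ realizes $f$ on $Y$ and $\rho_y=m_f(\rho)$.*

*Proof.* Write $m=m_f(\rho)$. Only subadditivity needs checking. If $m$ agrees with the seminorm $\max(L_f,\rho)$ at both $g$ and $h$, then $m(gh)\le m(g)+m(h)$. Otherwise $m$ agrees with $U_f$ at one of them, and we use (1) and $L_f\le m\le U_f$.

Extend the metric of $Y$ to $Y\sqcup\Gamma$ by $d(g,z)=f(g^{-1}z)$ and $d(g,h)=m(g^{-1}h)$. The triangle inequalities involving one, two or three points of $\Gamma$ hold because, respectively, $f$ is Katětov, $L_f\le m\le U_f$, and $m$ is a seminorm. This pseudometric is $\Gamma$-invariant. Take the metric quotient and let $y$ be the class of $1$. ∎

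## 3. The realization lemma

**Lemma 3.1.** *Let $\Gamma$ act on $X=\mathbb U_D$, let $f$ be Katětov on $X$, and let $x_0\in X$. For all finite $A\subset X$, finite $W\subset\Gamma$ and $\eta>0$, there is $x\in X$ that realizes $f$ on $A$ and satisfies*
$$|\rho_x(g)-m_f(\rho_{x_0})(g)|\le\eta\qquad(g\in W).$$

*Proof.* We move from $d(x_0,\cdot)$ to $f$ in small steps. At each step, auxiliary points keep the displacements inside fixed intervals, so errors do not accumulate.

Assume $\eta<1$, write $\rho=\rho_{x_0}$, and put
$$l=\max\big(0,\min(\rho,U_f)-\eta\big),\qquad u=\max(\rho,L_f)+\eta.$$
The function $f_0=d(x_0,\cdot)$ satisfies $|f-f_0|\le f(x_0)$. Choose $n\ge1$ with $f(x_0)/n\le\eta$ and set $f_i=(1-i/n)f_0+(i/n)f$. These functions are Katětov and satisfy
$$|f_{i+1}-f_i|\le\eta,\qquad L_{f_i}\le\max(\rho,L_f),\qquad U_{f_i}\ge\min(\rho,U_f).$$
Hence, for $j,j'\in\{i,i+1\}$ and all $g,z$,
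$$|f_j(z)-f_{j'}(g^{-1}z)|\le u(g),\qquad f_j(z)+f_{j'}(g^{-1}z)\ge l(g).\tag{3}$$

**Claim.** For each $0\le i\le n$ and *every* finite $A\subset X$, some $x$ realizes $f_i$ on $A$ and satisfies $l\le\rho_x\le u$ on $W$.

For $i=0$, take $x_0$. Assume the claim for $i$, and fix $A$. Choose $x$ realizing $f_i$ on $A\cup WA\cup W^{-1}A$, with $l\le\rho_x\le u$ on $W$.

For each $g\in W$ we use two pairs $(p,q)$.

- The first is $(u(g)/2,\,u(g)/2)$.
- The second is $(1,\,1-l(g))$ if $D=1$, and $(u(g)+l(g),\,u(g))$ if $D=\infty$.

Each pair satisfies
$$\eta/2\le p,q\le D,\qquad |p-q|\le l(g),\qquad p+q\ge u(g).\tag{4}$$
For $D=1$ this uses $l\le1-\eta$ and $u\le1+\eta$.

Fix $g$ and one of its pairs. Let $(c_\alpha,e_\alpha)$, $1\le\alpha\le4$, be the pairs $(p,f_j)$ and $(q,f_j(g^{-1}\cdot))$ for $j\in\{i,i+1\}$. By (3), (4) and $|f_{i+1}-f_i|\le\eta$, for all $\alpha,\beta$ we have pointwise
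$$|e_\alpha-e_\beta|\le c_\alpha+c_\beta,\qquad |c_\alpha-c_\beta|\le e_\alpha+e_\beta.\tag{5}$$
Define $k=\min\big(D,\min_\alpha(c_\alpha+e_\alpha)\big)$. This function is 1-Lipschitz. It is Katětov because
$$c_\alpha+e_\alpha(z)+c_\beta+e_\beta(z')\ge e_\alpha(z)+e_\alpha(z')\ge d(z,z').$$
Also, (5) gives $|c_\alpha-e_\alpha|\le k\le c_\alpha+e_\alpha$. Thus
$$(c_\alpha,e_\alpha(z),k(z))\text{ is a triangle for all }\alpha,z.\tag{6}$$

By (E) there is a point $w$ with
$$d(w,x)=p,\qquad d(w,gx)=q,\qquad d(w,b)=k(b)\quad(b\in A\cup gA).$$
Indeed, the triangle condition for $x,gx$ follows from (4) and $l(g)\le\rho_x(g)\le u(g)$. The conditions for $x,b$ and for $gx,b$ follow from (6), since $d(x,b)=f_i(b)$ and $d(gx,b)=f_i(g^{-1}b)$. The remaining ones hold because $k$ is Katětov.

Let $V$ be the finite set of all points $w$ and $g^{-1}w$ obtained in this way, for all $g\in W$ and both pairs. By (E) there is $x'$ with
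$$d(x',a)=f_{i+1}(a)\quad(a\in A),\qquad d(x',v)=d(x,v)\quad(v\in V).$$
Indeed, the triangle conditions within $A$ and within $V$ are clear. The mixed conditions concern the triples $(p,f_{i+1}(a),k(a))$ and $(q,f_{i+1}(a),k(ga))$, which are triangles by (6).

For each auxiliary point $w$ we now have $d(x',w)=p$ and $d(gx',w)=q$. Hence $|p-q|\le\rho_{x'}(g)\le p+q$. The first pair gives $\rho_{x'}(g)\le u(g)$, and the second gives $\rho_{x'}(g)\ge l(g)$. This proves the claim.

Finally, enlarge the original set $A$ by pairs $z,gz$ that attain, within $\eta$, the supremum in $L_f(g)$ and the infimum in $U_f(g)$, for each $g\in W$. By (2), every $x$ realizing $f$ on this set satisfies $L_f-\eta\le\rho_x\le U_f+\eta$ on $W$. Together with the claim for $i=n$, this gives
$$\max(L_f,\min(\rho,U_f))-\eta\le\rho_x\le\min(U_f,\max(\rho,L_f))+\eta\quad\text{on }W.\qquad∎$$

## 4. Matchings and Theorem C

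Fix $S$ and $\varepsilon>0$. An **$\varepsilon$-matching** between $\Gamma$-spaces $Y$ and $Z$ is a nonempty finite set $M\subset Y\times Z$ such that
$$|d(a,ga')-d(b,gb')|\le\varepsilon|g|\qquad\big((a,b),(a',b')\in M,\ g\in\langle S\rangle\big).\tag{7}$$
Taking $g=1$ shows that $M$ is the graph of a partial isometry. A singleton $\{(a,b)\}$ is an $\varepsilon$-matching exactly when $\|\rho_a-\rho_b\|_S\le\varepsilon$.

For a Katětov function $e$ on $Y$, define its **transfer** along $M$ by
$$e^*(z)=\min\Big(D,\ \inf_{(a,b)\in M,\ g\in\langle S\rangle}\big(e(ga)+\varepsilon|g|+d(gb,z)\big)\Big).$$

**Lemma 4.1.** *The function $e^*$ is Katětov on $Z$. For $(a,b)\in M$ and $t\in\langle S\rangle$,*
$$|e^*(tb)-e(ta)|\le\varepsilon|t|,\tag{8}$$
$$L_{e^*}(t)\le L_e(t)+\varepsilon|t|,\qquad U_{e^*}(t)\ge U_e(t)-\varepsilon|t|.\tag{9}$$
*Moreover, for seminorms $\rho,\tau$:*

*(a) If $e=d(y,\cdot)$ with $y\in Y$, and $\|\rho-\rho_y\|_S\le\varepsilon$, then $\|m_{e^*}(\rho)-\rho_y\|_S\le\varepsilon$.*

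*(b) If $M$ has domain all of $Y$, and $\|\rho-\tau\|_S\le\varepsilon$, then $\|m_{e^*}(\rho)-m_e(\tau)\|_S\le\varepsilon$.*

*Proof.* Truncation at $D$ preserves all the estimates below. From (7),
$$|d(ga,g'a')-d(gb,g'b')|\le\varepsilon|g|+\varepsilon|g'|.\tag{10}$$
In particular, $d(gb,g'b')\le e(ga)+\varepsilon|g|+e(g'a')+\varepsilon|g'|$. This gives $d(z,z')\le e^*(z)+e^*(z')$. Since $e^*$ is 1-Lipschitz, it is Katětov.

The upper bound for $e^*(tb)$ in (8) is immediate. For the lower bound, (10) gives
$$e(g'a')+\varepsilon|g'|+d(g'b',tb)\ge e(g'a')+d(g'a',ta)-\varepsilon|t|\ge e(ta)-\varepsilon|t|.$$

Replacing $g$ by $tg$ in the infimum gives $e^*(tz)\le e^*(z)+L_e(t)+\varepsilon|t|$. The same holds for $t^{-1}$, which proves the first part of (9). For the second, (7) gives
$$d(gb,tz)+d(g'b',z)\ge d(gb,tg'b')\ge d(ga,tg'a')-\varepsilon(|g|+|t|+|g'|).$$
So the sum of a term defining $e^*(tz)$ and a term defining $e^*(z)$ is at least
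$$e(ga)+d(ga,tg'a')+e(g'a')-\varepsilon|t|\ge e(tg'a')+e(g'a')-\varepsilon|t|\ge U_e(t)-\varepsilon|t|.$$

Part (a) follows from (9), the equalities $L_e=U_e=\rho_y$, and the bounds $\min(U_{e^*},\rho)\le m_{e^*}(\rho)\le\max(L_{e^*},\rho)$.

In (b), every $a\in Y$ has a partner $b$. By (8), $e^*(b)=e(a)$ and $|e^*(tb)-e(ta)|\le\varepsilon|t|$. Hence $L_{e^*}(t)\ge L_e(t)-\varepsilon|t|$ and $U_{e^*}(t)\le U_e(t)+\varepsilon|t|$. With (9), corresponding arguments of the two medians differ by at most $\varepsilon|t|$. So do the medians. ∎

**Lemma 4.2.** *Let $M$ be an $\varepsilon$-matching between $\Gamma$-spaces $Y$ and $X=\mathbb U_D$, one of which has bounded orbits. Let $y\in Y$ and $x_0\in X$. Assume either of the following.*

*(i) There is a Katětov function $f$ on $X$ with $\|m_f(\rho_{x_0})-\rho_y\|_S\le\varepsilon$ and $|f(gb)-d(y,ga)|\le\varepsilon|g|$ for all $(a,b)\in M$, $g\in\langle S\rangle$.*

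*(ii) $\|\rho_{x_0}-\rho_y\|_S\le\varepsilon$.*

*Then for each $\varepsilon'>\varepsilon$ there is $x\in X$ such that $M\cup\{(y,x)\}$ is an $\varepsilon'$-matching.*

*Proof.* By Lemma 4.1, (ii) implies (i), with $f$ the transfer of $d(y,\cdot)$. So assume (i).

By (7) and boundedness of the orbits on one side, there is $C$ with $\rho_a(g),\rho_b(g)\le C+\varepsilon|g|$ for all $(a,b)\in M$. Put
$$C'=C+2\max_{(a,b)\in M}d(y,a),\qquad\eta=\varepsilon'-\varepsilon,\qquad W=\{g:\eta|g|\le C'\}.$$
Apply Lemma 3.1 with this finite set $W$ and $A=\{gb:g\in W,\ (a,b)\in M\}$, obtaining $x$. We need
$$|d(x,gb)-d(y,ga)|\le\varepsilon'|g|,\qquad|\rho_x(g)-\rho_y(g)|\le\varepsilon'|g|.$$
For $g\in W$ these follow from (i) and the choice of $x$; the second is trivial when $g=1$. In particular, $d(x,b)=d(y,a)$. For $g\notin W$, the triangle inequality then shows that each of the four nonnegative quantities being compared is at most $C'+\varepsilon|g|\le\varepsilon'|g|$. ∎

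**Proof of Theorem C.** Bi-invariance gives
$$\partial(\pi(g),\sigma(g))\le|g|\,\partial_S(\pi,\sigma)\qquad(1\ne g\in\langle S\rangle).\tag{11}$$
Hence $H_S(\Sigma(\pi),\Sigma(\sigma))\le\partial_S(\pi,\sigma)$. Conjugating $\pi$ does not change $\Sigma(\pi)$, so this proves one inequality.

Now let $H_S(\Sigma(\pi),\Sigma(\sigma))<\varepsilon_0<\varepsilon_1<\dots<\varepsilon$. Start with a singleton $\varepsilon_0$-matching between the two actions. Apply Lemma 4.2(ii) alternately in the two directions. This gives increasing $\varepsilon_n$-matchings whose union has dense domain and dense range.

The union extends to a surjective isometry $T$. By continuity,
$$|d(a,\pi(s)a')-d(Ta,\sigma(s)Ta')|\le\varepsilon$$
for all $a,a'$ and $s\in S$. Taking $a=\pi(s)a'$ gives $\partial_S(T\pi T^{-1},\sigma)\le\varepsilon$. ∎

## 5. Distance to the actions of a finite quotient

**Proof of (B0).** If $\sigma$ is trivial on $N$, then $P=\Sigma(\sigma)$ is admissible. So (11) gives the inequality $\ge$.

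Conversely, let $P$ be admissible, and let $H_S(\Sigma(\pi),P)<\varepsilon_0<\varepsilon$. Write $X$ for $\mathbb U_D$ with the action $\pi$. A **stage** is a finite $\Gamma$-space $Y$ on which $N$ acts trivially, together with an $\alpha$-matching $M\subset Y\times X$ with domain all of $Y$, for some $\alpha\in[\varepsilon_0,\varepsilon)$.

*A stage exists.* Take $\tau\in P$, and let $Y$ be the metric quotient of $\Gamma$ with the pseudometric $\tau(g^{-1}h)$. Every point of $Y$ has its seminorm in $P$, hence within $\varepsilon_0$ of an element of $\Sigma(\pi)$. Match one point. Then match the others by Lemma 4.2(ii), keeping the total increase of the constant below $\varepsilon-\varepsilon_0$.

*A stage $(Y,M)$ can be extended so that its range contains a given $x\in X$.* Choose $\tau\in P$ with $\|\tau-\rho_x\|_S\le\alpha$. Let $f$ be the transfer of $d(x,\cdot)$ to $Y$ along $M^{-1}$. By Lemma 2.1, form $Y'=Y\cup\Gamma y$, with $y$ realizing $f$ and $\rho_y=m_f(\tau)$.

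Both $L_f$ and $\tau$ vanish on $N$, so $N$ fixes $y$. Since $N$ is normal of finite index, $Y'$ is finite and $N$ acts trivially on it. By (8) and Lemma 4.1(a), $M\cup\{(y,x)\}$ is an $\alpha$-matching.

It remains to match the other points $qy$. Fix $\alpha'\in(\alpha,\varepsilon)$. We first show that each $\rho_{qy}$ is within $\alpha'$ of an element of $\Sigma(\pi)$.

The point $qy$ realizes $e=f(q^{-1}\cdot)$ on $Y$. Since $L_e(g)=L_f(q^{-1}gq)$ and $U_e(g)=U_f(q^{-1}gq)$, we have $\rho_{qy}=m_e(\tau^q)$. As $\tau^q\in P$, there is $x_0\in X$ with $\|\rho_{x_0}-\tau^q\|_S\le\alpha$. Let $e^*$ be the transfer of $e$ from $Y$ to $X$ along $M$. By Lemma 4.1(b),
$$\|m_{e^*}(\rho_{x_0})-\rho_{qy}\|_S\le\alpha.$$
Together with (8), this is hypothesis (i) of Lemma 4.2 for $qy$, with $M$ regarded as a matching between $Y'$ and $X$. That lemma provides, in particular, a point $x_q\in X$ with $\|\rho_{x_q}-\rho_{qy}\|_S\le\alpha'$.

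Now apply Lemma 4.2(ii) finitely many times, starting from $M\cup\{(y,x)\}$. This matches all of $Y'$ with a constant below $\varepsilon$, and gives the required stage.

*Conclusion.* Build an increasing sequence of stages whose ranges exhaust a dense sequence in $X$. The union of the matchings is an isometric embedding $j$ of a $\Gamma/N$-space onto a dense subset of $X$. Transport the action by $j$ and extend it by continuity to an action $\sigma$ on $X$, trivial on $N$. Taking $g=s$ and $a=sa'$ in (7) gives $d(\sigma(s)ja',\pi(s)ja')\le\varepsilon$. Hence $\partial_S(\pi,\sigma)\le\varepsilon$. ∎

**Lemma 5.1.** *Let $\varepsilon>0$, and let $\rho$ be a seminorm with $\rho(n)\le\varepsilon|n|$ for all $n\in N$. Define*
$$\rho^N(g)=\min\Big(C,\ \inf_{h\in gN}\big(\rho(h)+\varepsilon|h|\big)\Big),$$
*where $C=1$ if $D=1$, and $C$ is the largest finite value of the infimum if $D=\infty$. Then $\rho^N$ is a seminorm vanishing on $N$, and $\|\rho^N-\rho\|_S\le\varepsilon$.*

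*Proof.* The infimum is symmetric, subadditive, zero on $N$ and constant on the finitely many cosets. So $\rho^N$ is a seminorm. Let $g\in\langle S\rangle$. Taking $h=g$ gives $\rho^N(g)\le\rho(g)+\varepsilon|g|$. For $h\in gN\cap\langle S\rangle$,
$$\rho(g)\le\rho(h)+\varepsilon|h^{-1}g|\le\rho(h)+\varepsilon|h|+\varepsilon|g|,$$
which gives the other bound. ∎

**Proof of (B1).** The inequality $\ge$ is (11) applied to elements of $N$. If $\varepsilon$ exceeds the right side, Lemma 5.1 applies to every $\rho\in\Sigma(\pi)$. The set $P=\{\rho^N:\rho\in\Sigma(\pi)\}$ is invariant because $\Gamma/N$ is abelian, and $H_S(\Sigma(\pi),P)\le\varepsilon$. Apply (B0). ∎

## 6. Actions on the sphere

In this section $D=1$. Let $\overline\Sigma$ be the closure of $\Sigma(\pi)$ in $[0,1]^\Gamma$. Word balls are finite, so pointwise convergence of seminorms implies convergence in each $\|\cdot\|_S$. Replacing $\Sigma(\pi)$ by $\overline\Sigma$ therefore does not change Hausdorff distances.

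**Proposition 6.1.** *If $\rho\in\overline\Sigma$ and $\tau$ is a seminorm with $\rho\le\tau\le\ell_\pi$, then $\tau\in\overline\Sigma$.*

*Proof.* Write $\ell=\ell_\pi$. By Lemma 3.1 and continuity, $m_f(\overline\Sigma)\subset\overline\Sigma$ for every Katětov function $f$ on $\mathbb U_1$.

*Step 1.* Let $\rho,\lambda\in\overline\Sigma$ and $0<r<1$. Let $\mu$ be a seminorm with $\mu\le1-r$ and $\mu\le\lambda\le\mu+2r$. We show that
$$\min\big(\mu+2r,\max(\mu,\rho)\big)\in\overline\Sigma.\tag{12}$$

Let $\Gamma y$ be an abstract orbit with $\rho_y=\lambda$. The hypotheses make $e(gy)=r+\mu(g)$ a well-defined Katětov function on it, with $L_e=\mu$ and $U_e=\min(1,\mu+2r)$. The supremum and infimum defining these are attained at $y$.

Given $S$ and $\varepsilon$, choose $x$ with $\|\rho_x-\lambda\|_S\le\varepsilon$, and transfer $e$ along $\{(y,x)\}$. By (8) and (9), $L_{e^*}$ and $U_{e^*}$ are within $\varepsilon$ of $L_e$ and $U_e$ on $S$. So $m_e(\rho)$ is a pointwise limit of elements $m_{e^*}(\rho)\in\overline\Sigma$. This proves (12).

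*Step 2: $\ell\in\overline\Sigma$.* Put $c_k=k/(k+1)$. We show by induction that $\max(c_k\ell,\rho)\in\overline\Sigma$ for all $\rho\in\overline\Sigma$. The case $k=0$ is trivial.

Assume it for $k$. For a point $x$, put
$$\lambda_x=\max(c_k\ell,\rho_x)\in\overline\Sigma,\qquad\mu=c_{k+1}\lambda_x,\qquad r=1/(k+2).$$
Step 1 applies, and $\mu+2r\ge(k\ell+2)/(k+2)\ge\ell\ge\rho$. Hence $\max(c_{k+1}\lambda_x,\rho)\in\overline\Sigma$ for every $\rho\in\overline\Sigma$. Iterate this over finite sets of points $x$ and pass to the limit. Since $\sup_x\lambda_x=\ell$, we obtain the assertion for $k+1$. Letting $k\to\infty$ gives $\ell\in\overline\Sigma$.

*Step 3.* Let $\rho\le\tau\le\ell$ be as in the statement, and fix $0<r<1$. Apply (12) with $\lambda=\rho$, with $\mu=\min(\rho,1-r)$, and with $\ell$ in the role of $\rho$. This gives
$$\lambda'=\min(\rho+2r,\ell)\in\overline\Sigma.$$
The function $\mu'=\min(\rho+2r,\tau,1-r)$ is a seminorm, because $\rho\le\tau$. It satisfies $\mu'\le\lambda'\le\mu'+2r$ and $\rho\le\mu'+2r$. So (12) gives $\max(\mu',\rho)\in\overline\Sigma$, and this seminorm is still at most $\tau$.

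Repeat with this seminorm in place of $\rho$. After $\lceil1/(2r)\rceil$ rounds we have an element of $\overline\Sigma$ between $\min(\tau,1-r)$ and $\tau$. Let $r\to0$. ∎

Having almost fixed points means that $0\in\overline\Sigma$. In that case the proposition gives
$$\overline\Sigma=\{\text{seminorms }\rho\le\ell_\pi\}.\tag{13}$$

**Proof of (B2).** By (11), $\|\ell_\pi-\ell_\sigma\|_S\le\partial_S(\pi,\sigma)$. This gives $\ge$.

Conversely, let $\ell'$ be invariant and zero on $N$, with $\|\ell_\pi-\ell'\|_S<\varepsilon$. Let $P$ be the set of all seminorms below $\ell'$. For a seminorm $\rho\le\ell_\pi$, put
$$\rho'(g)=\inf_{h\in\langle S\rangle}\big(\rho(h)+\varepsilon|h|+\ell'(h^{-1}g)\big).$$
This is a seminorm because $\ell'$ is invariant. Taking $h=1$ shows $\rho'\in P$. For $g\in\langle S\rangle$, taking $h=g$ gives $\rho'(g)\le\rho(g)+\varepsilon|g|$. The inequality
$$\ell'(h^{-1}g)\ge\rho(h^{-1}g)-\varepsilon|h|-\varepsilon|g|$$
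gives $\rho'(g)\ge\rho(g)-\varepsilon|g|$.

The same argument works with $\ell_\pi$ and $\ell'$ exchanged. By (13), $H_S(\Sigma(\pi),P)\le\varepsilon$. Apply (B0). ∎

**Proof of Theorem A.** By residual finiteness, $\operatorname{sys}_S(N)$ can be made arbitrarily large.

(1) Formula (B1) gives $\Delta_S(\pi,N)\le1/\operatorname{sys}_S(N)$.

(2) Since $\pi$ is full, every $\ell'$ in (B2) satisfies $\|\ell_\pi-\ell'\|_S\ge1/\operatorname{sys}_S(N)$. Equality holds for the indicator function of $\Gamma\setminus N$.

(3) Fix $S$ and $\varepsilon>0$, and let $B=\{g:|g|\le1/\varepsilon\}$. Choose $N$ with $\operatorname{sys}_S(N)\ge1/\varepsilon$ and with the following property: tuples from $B$ of length at most $\#B$ that are simultaneously conjugate modulo $N$ are simultaneously conjugate in $\Gamma$. This is possible because there are finitely many such tuples.

Lemma 5.1 applies to every seminorm. Put
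$$P=\{(\rho^N)^q:\rho\in\Sigma(\pi),\ q\in\Gamma\}.$$
Every element of $\Sigma(\pi)$ is within $\varepsilon$ of $P$.

Conversely, let $\tau=(\rho^N)^q$ and $E=\{g\in B:\tau(g)<1\}$. For $g\in E$, the infimum defining $\tau(g)$ is attained at some $h_g\in B\cap q^{-1}gqN$, so $\rho(h_g)\le\tau(g)$. By the choice of $N$, there is $t\in\Gamma$ with $t^{-1}gt=h_g$ for all $g\in E$. Hence $\rho^t\le\tau$ on $B$.

Since $\pi$ is full, Proposition 6.1 gives $\max(\rho^t,\tau)\in\overline\Sigma$. This seminorm equals $\tau$ on $B$, so it is within $\varepsilon$ of $\tau$ for $\|\cdot\|_S$. Thus $H_S(\Sigma(\pi),P)\le\varepsilon$, and (B0) applies.

*Genericity.* Let $\Gamma$ be countable. Fullness and the existence of almost fixed points are countable conjunctions of the open conditions "$\rho_x(g)>1-1/k$ for some $x$" and "$\max_{s\in S}\rho_x(s)<1/k$ for some $x$".

For density, take an action $\pi$ and finite sets $S$ and $A$. Adjoin to $\mathbb U_1$ a free orbit and a fixed point, with all new nonzero distances equal to 1. By (U), this $\Gamma$-space embeds in an action on $\mathbb U_1$. By (E), we can conjugate so that the embedding is the identity on $A\cup\pi(S)A$. The new action is full, has a fixed point, and agrees with $\pi$ on $S\times A$.

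Finally, suppose $\pi$ is full, $g\ne1$, and $\partial(\pi(g),\sigma(g))<1$. Then $\sigma(g)\ne1$. So a group with a uniformly approximable full action is residually finite. ∎

**Examples for (3).** Free groups are conjugacy separable [S1]. Bogopolski and Ventura [BV] proved that tuples $\bar a,\bar b$ in a torsion-free hyperbolic group are simultaneously conjugate if $w(\bar a)$ is conjugate to $w(\bar b)$ for every word $w$. Hence finitely generated free groups are simultaneously conjugacy separable. The property passes to all free groups by retraction onto finitely generated free factors, and it passes to finite direct products coordinatewise.

## 7. Proof of Corollary D

(1) Put $A'=A\cup\pi(S)A$. If $\operatorname{diam}A'=0$, use the trivial action. Otherwise rescale so that $\operatorname{diam}A'=1$.

Truncate the metric of $\mathbb U$ at 1. Adjoin the orbit $\Gamma/N$ and a fixed point, with all new nonzero distances equal to 1. By (U), extend to an action $\pi'$ on $\mathbb U_1$. Then $\ell_{\pi'}=1$ outside $N$. Formula (B2), with $\ell'$ the indicator function of $\Gamma\setminus N$, gives an action $\sigma'$, trivial on $N$, with $\partial_S(\pi',\sigma')<\varepsilon$.

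By (U), extend $\sigma'$ to an action $\sigma$ of $\Gamma/N$ on $\mathbb U$. Truncation did not change the metric of $A'$, so after conjugating we may assume that the new copy of $A'$ is the original one. This $\sigma$ is as required.

For optimality, suppose $m=\operatorname{sys}_S(N)<\infty$. Take an action with an orbit $\Gamma p$ whose nonzero distances all equal 1, and in which some $n\in N$ of length $m$ moves $p$. For countable $\Gamma$, a free orbit will do. Let $A=\{gp:|g|\le m\}$, so that $\operatorname{diam}A'=1$. If the error on $S\times A$ is at most $\varepsilon$, telescoping along a word for $n$ gives $1=d(\pi(n)p,\sigma(n)p)\le m\varepsilon$.

(2) Apply (B1) with $\Gamma=\mathbb Z$, $S=\{1\}$ and $N=n\mathbb Z$, using $\partial(g^{kn},1)\le|k|\,\partial(g^n,1)$.

(3) Let the free group $F$ on $S=\{s_1,\dots,s_k\}$ act by $s_i\mapsto g_i$. Let $N$ be the kernel of $F\to(\mathbb Z/m)^k$, where $1/m<\sqrt\delta$. An element of $N\setminus[F,F]$ has length at least $m$.

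A word $n\in[F,F]$ can be sorted into a word equal to $1$ by at most $|n|^2/2$ exchanges of adjacent letters. By bi-invariance, each exchange changes the corresponding isometry by at most $\delta$. Thus
$$\ell_\pi(n)\le\min(1,\delta|n|^2/2)\le|n|\sqrt{\delta/2}.$$
Now (B1) gives $\Delta_S(\pi,N)\le\max(1/m,\sqrt{\delta/2})<\sqrt\delta$.

(4) By (13), all full actions with almost fixed points have the same set $\overline\Sigma$. By Theorem C, each lies in the uniform closure of the conjugacy class of any other. They form a comeagre set by Theorem A.

(5) A group is weakly sofic exactly when, with its discrete $\{0,1\}$-metric, it embeds isometrically in a metric ultraproduct of finite groups with bi-invariant metrics bounded by 1; see [NST, Lemma 1]. Since $\pi$ is full, it is an isometric embedding of this discrete group in $(\operatorname{Iso}(\mathbb U_1),\partial)$. So finite subgroups as in the statement, with the metric $\partial$, give such an ultraproduct embedding.

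Conversely, take such an embedding and a finite $S\subset\Gamma$. Let $F$ be free on $S$ and let $\theta:F\to\Gamma$ be the natural map. Lifting the generators to the finite groups shows that $\ell_{\pi\circ\theta}$ is a pointwise limit of invariant seminorms on $F$, each vanishing on a normal subgroup of finite index. The action $\pi\circ\theta$ has almost fixed points, so it is uniformly approximable by (B2). The ranges of the approximating actions are the required finite subgroups. ∎

## 8. The hypotheses of Theorem A are needed

**Lemma 8.1.** *Let $\Gamma$ be countable and let $Y$ be a countable $\Gamma$-space with distances at most 1. Then $Y$ embeds in an action on $\mathbb U_1$ with the same functions $\kappa=\inf_y\rho_y$ and $\ell=\sup_y\rho_y$.*

*Proof.* A Katětov function $f$ on a nonempty finite subset extends to $Y$ by the formula $\min(1,\min_a(f(a)+d(a,\cdot)))$. The extension satisfies $L_f\le\ell$ and $U_f\ge\kappa$, so $\kappa\le m_f(\ell)\le\ell$. Adjoin an orbit by Lemma 2.1, with $\rho=\ell$. Both $\kappa$ and $\ell$ are conjugation invariant, so neither changes.

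Repeat countably many times, so that on each finite subset of the union a dense set of Katětov functions is realized. By the standard characterization through the approximate extension property (see [M1]), the completion is $\mathbb U_1$. ∎

**Proposition 8.2.**

1. *Some action of $F_2$ on $\mathbb U_1$ has a fixed point and is not uniformly approximable.*
2. *Some full action of the residually finite group $\mathrm{SL}_3(\mathbb Z)\times\mathbb Z$ on $\mathbb U_1$ is not uniformly approximable.*

*Proof.* (1) Give $\mathrm{SO}(3)$ a compatible bi-invariant metric bounded by 1, and let $\theta:F_2\to\mathrm{SO}(3)$ have dense image. Apply Lemma 8.1 to $\theta(F_2)$ with a fixed point adjoined at distance 1. We obtain $\pi$ with $\ell_\pi(g)=d(\theta(g),1)$.

Suppose finite-range actions $\sigma_n$ converge uniformly to $\pi$. Then $\theta(F_2)$ embeds isometrically in a metric ultraproduct of the finite groups $(\sigma_n(F_2),\partial)$. The ultraproduct is complete, so $\mathrm{SO}(3)$ embeds too. This contradicts the theorem of Nikolov, Schneider and Thom [NST] that a connected Lie group embedding continuously in such an ultraproduct is abelian.

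(2) By Stebe [S2], there are nonconjugate $g_0,h_0\in\mathrm{SL}_3(\mathbb Z)$ that are conjugate in every finite quotient. Let $z$ generate $\mathbb Z$, and put $g=(g_0,z)$ and $h=(h_0,z)$. These are conjugate in every finite quotient of the product, but $h$ is not conjugate to $g$, $g^{-1}$ or $1$.

Let $\rho$ be the seminorm equal to $1/2$ at $g^{\pm1}$ and to 1 at all other nonidentity elements. Let $Y$ consist of an orbit with seminorm $\rho$ and a free orbit, with all remaining nonzero distances equal to 1. Lemma 8.1 gives a full action $\pi$ with $\kappa(g)=1/2$ and $\kappa(h)=1$.

If $\sigma$ has finite range, then $\sigma(g)$ and $\sigma(h)$ are conjugate, so they have the same infimal displacement. Hence $\partial_{\{g,h\}}(\pi,\sigma)\ge1/4$. ∎
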